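\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\title[Rationally Convex Domains with Non-Oka Complements]
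{Rationally Convex Domains with Non-Oka Complements in Dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kusakabe, the complement of a compact polynomially convex set in $\C^n$, $n \ge 2$,
is an Oka manifold. We show that this fails for rationally convex sets.
We construct bounded, strongly pseudoconvex domains in $\C^2$ with rationally convex closure
whose exteriors are Kobayashi hyperbolic on a non-empty open set.
This gives a negative answer, with compact boundary, to a question of Forstneri\v{c} and Wold
on strongly pseudoconcave domains.

We also construct a totally real torus in $\C^2$ none of whose small compact neighborhoods
has an Oka complement.

\bigskip

\noindent
MSC: Primary: 32Q56; Secondary: 32E20, 32Q45, 32T15

\bigskip

\noindent
Keywords: Oka manifolds, rational convexity, pseudoconcave domains, Kobayashi metric, totally real tori
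\end{abstract}
\maketitle

\section{Introduction}

By Liouville's theorem, the exterior of a disc in $\C$ contains no non-constant entire curve.
In dimension $n \ge 2$ the picture is reversed.
Rosay and Rudin \cite{RR} showed that the exterior of a ball is covered by biholomorphic copies of $\C^n$.
Kusakabe \cite{Kus} proved much more: the complement of any compact polynomially convex set is an Oka manifold.

Forstneri\v{c} and Wold obtained the same conclusion for a large class of unbounded convex sets.
They asked whether the shape of the boundary alone accounts for such results \cite[Section~1]{FW}.

\begin{question}
Is every domain in $\C^n$, $n \ge 2$, with connected, strongly pseudoconcave boundary an Oka manifold?
\end{question}

We show that the answer is no, even for the exterior of a bounded domain in $\C^2$ whose closure is rationally convex.
In particular, Kusakabe's theorem does not extend from polynomially convex to rationally convex sets.

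\subsection{Rationally convex domains}
The substance of the question lies in the case of a compact boundary.
If the boundary may be non-compact, counterexamples are easily obtained from hyperbolic hypersurfaces
(Proposition~\ref{prop:unbounded}).
The complement of a compact set, on the other hand, is never hyperbolic, since it contains the exterior of a ball.
If the set is rationally convex, then every point of the complement also lies on an algebraic hypersurface
that avoids the set and runs out to infinity.
We show that entire curves need not be able to follow these hypersurfaces inwards.

We prove the following theorem (Theorem~\ref{thm:main}) together with a version
for arbitrary surfaces (Corollary~\ref{cor:surface}).

\begin{alphatheorem}\label{ThmA}
Let $P \in \C[z,w]$. Assume that $Y = \{P = 0\}$ is connected, that $dP$ has no zero on $Y$,
and that $Y$ has negative Euler characteristic. Put
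\[
K_c \coloneqq \bigl\{ (z,w) \in \C^2 \setminus Y : |z|^2 + |w|^2 + |P(z,w)|^{-2} \le c \bigr\}.
\]
Given $R > 0$, the following hold for all sufficiently large $c$.
\begin{enumerate}
\item The set $K_c$ is compact and rationally convex.
It is the closure of a strongly pseudoconvex domain with smooth, connected boundary.
\item The domain $\C^2 \setminus K_c$ is Kobayashi hyperbolic at each of its points of norm at most $R$.
No non-constant entire curve in $\C^2 \setminus K_c$ passes through such a point.
\end{enumerate}
In particular, $\C^2 \setminus K_c$ is not an Oka manifold for large $c$.
\end{alphatheorem}

One can take $P = wz(z-1) - 1$ or $P = w^2 - z^5 + 1$.
The condition on the Euler characteristic is necessary for (2).
Without it, $Y$ is isomorphic to $\C$ or $\C^*$ and is itself an entire curve avoiding every $K_c$.

\begin{corollary*}
Every non-empty open subset of a complex surface $X$ contains a compact set $K$,
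the closure of a strongly pseudoconvex domain with connected boundary, such that $X \setminus K$ is not Oka.
Moreover, some continuous map $\C^* \to X \setminus K$ is not homotopic to a holomorphic map.
\end{corollary*}

The set $K_c$ contains the wall of a thin tube around a large bordered piece $S$ of $Y$.
A holomorphic disc that starts in the tube can only leave it over the boundary of $S$.
Projecting to $S$ gives a map that is defined on part of the disc.
Our main tool is a Schwarz lemma for such partially defined maps (Proposition~\ref{prop:schwarz}).
Its proof combines the length--area method from Ahlfors' theory of covering surfaces \cite{Ahl}
with bounded primitives on a universal cover, as used by Gromov \cite{Gro}.

Thin closed sets with non-Oka complements have been known for a long time.
Rosay and Rudin \cite{RR} constructed discrete ones, and Buzzard and Forn{\ae}ss \cite{BF}
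embedded $\C$ in $\C^2$ with hyperbolic complement.
Those constructions place obstacles in infinitely many spherical shells, so the resulting sets are unbounded.

\subsection{Totally real tori}
The obstruction also occurs for domains that are arbitrarily thin and have very simple topology
(Theorem~\ref{thm:torus}).

\begin{alphatheorem}\label{ThmB}
There are a real analytic, totally real, embedded torus $L \subset \C^2$ and a point $x_0 \notin L$
with the following property.
If $K$ is any compact neighborhood of $L$ with $x_0 \notin K$, then $\C^2 \setminus K$ is not Oka.
\end{alphatheorem}

Thin tubular neighborhoods of $L$ are strongly pseudoconvex.
So the Question has a negative answer even when the boundary is a $3$-torus.

Both theorems concern dimension $2$.
For $n \ge 3$ we answer the Question only by examples with non-compact boundary,
and we do not decide the compact case.

\subsection{Structure}
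In Section~\ref{sec:prelim} we fix notation and collect some standard facts.

In Section~\ref{sec:tubes} we construct tubes and define partial discs.

In Section~\ref{sec:primitive} we choose an area form and a primitive adapted to a bordered surface.

In Section~\ref{sec:schwarz} we use these forms to prove the Schwarz lemma for partial discs.

In Section~\ref{sec:hyperbolic} we deduce Theorem~\ref{ThmA} and its corollary.

In Section~\ref{sec:torus} we prove Theorem~\ref{ThmB} by a separate argument.

In Section~\ref{sec:higher} we discuss higher dimensions.

\section{Preliminaries}\label{sec:prelim}

We write $\D_r \subset \C$ for the open disc of radius $r$ about $0$, and $\D = \D_1$.
The open ball of radius $R$ about $0$ in $\C^2$ is $B_R$.
An \emph{entire curve} in a complex manifold $W$ is a holomorphic map $\C \to W$.

\subsection{Oka manifolds and hyperbolicity}

\begin{definition}
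A complex manifold $W$ is \emph{Oka} if every holomorphic map to $W$ from a neighborhood
of a compact convex set $Q \subset \C^m$ is a uniform limit on $Q$ of holomorphic maps $\C^m \to W$.
\end{definition}

See \cite[Chapter~5]{For} for equivalent definitions.

\begin{definition}
The \emph{Kobayashi--Royden pseudometric} of $W$ is
\[
k_W(x;v) \coloneqq \inf \{ 1/\lambda : \lambda > 0,\ f \colon \D \to W \text{ holomorphic},\ f(0) = x,\ f'(0) = \lambda v \}.
\]
We say that $W$ is \emph{(Kobayashi) hyperbolic at $x$} if $k_W$ is bounded below by a Hermitian metric near $x$.
\end{definition}

Passing to an open subset can only increase $k_W$.
Manifolds covered by the bidisc are hyperbolic at every point \cite{Kob}.

\begin{lemma}\label{lem:not-oka}
Let $O$ be a non-empty open subset of $W$.
\begin{enumerate}
\item If $W$ is hyperbolic at all points of $O$, then every entire curve in $W$ that meets $O$ is constant.
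\item If every entire curve in $W$ that meets $O$ is constant, then $W$ is not Oka.
\end{enumerate}
\end{lemma}

\begin{proof}
The pseudometric vanishes on the tangent vectors of an entire curve $f$.
In case (1), $f'$ therefore vanishes on the open set $f^{-1}(O)$.
For (2), take a non-constant holomorphic map $\D_2 \to O$.
Entire curves close to it on $\ol\D$ meet $O$ and are constant, so they cannot converge to it.
\end{proof}

\subsection{Convexity}
A compact set $K \subset \C^n$ is \emph{rationally convex} if for every $x \notin K$
there is a polynomial that vanishes at $x$ and has no zero on $K$.
A smoothly bounded domain is \emph{strongly pseudoconvex} if, near its boundary,
it has the form $\{\rho < 0\}$ with $\rho$ strictly plurisubharmonic and $d\rho \neq 0$.
Its boundary is \emph{strongly pseudoconcave} if the domain has the form $\{\rho > 0\}$ instead.

\subsection{Bordered surfaces}
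A \emph{bordered surface} $S$ is a compact, connected Riemann surface with non-empty smooth boundary.
Its interior is $S^\circ$.
Gluing a disc, called a \emph{cap}, to each boundary circle gives a closed, oriented, smooth surface $\wh S$.
The \emph{genus} of $S$ is that of $\wh S$.
We fix a Riemannian metric on $\wh S$ that is conformal on $S$ and denote its area form by $dA$.

\begin{lemma}\label{lem:cover}
A bordered surface $S$ with $\chi(S) < 0$ has a connected, finite, unramified cover of genus at least $2$.
\end{lemma}

\begin{proof}
Let $b$ be the number of boundary circles.
The group $\pi_1(S)$ is free, hence residually finite, and the boundary loops have infinite order.
Choose a finite quotient, of order $d$, in which each of them has order greater than $b$.
The associated cover $S'$ has $b' < d$ boundary circles and $\chi(S') \le -d$.
Its genus $g'$ satisfies $2g' - 2 = -\chi(S') - b' > 0$.
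\end{proof}

\section{Construction of tubes}\label{sec:tubes}

\begin{definition}
A \emph{tube} in a complex surface $X$ consists of a bordered surface $S$ and a continuous injection
$\Phi \colon S \times \ol\D \to X$ that is holomorphic on $S^\circ \times \D$.
Its \emph{inside} and its \emph{wall} are
\[
T \coloneqq \Phi(S^\circ \times \D) \quad \text{and} \quad \Sigma \coloneqq \Phi(S \times \partial \D).
\]
\end{definition}

The set $T$ is open and biholomorphic to $S^\circ \times \D$.
We write $p \colon T \to S^\circ$ for the projection.
The ends $\Phi(\partial S \times \D)$ are not part of the wall.

\begin{definition}
A \emph{partial disc} in $S$ is a pair $(U,g)$, where $U \subseteq \D$ is a connected open set containing $0$
and $g \colon U \to S^\circ$ is holomorphic, such that $g^{-1}(F)$ is closed in $\D$ for every compact $F \subset S^\circ$.
\end{definition}

\begin{lemma}\label{lem:partial}
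Let $f \colon \D \to X \setminus \Sigma$ be holomorphic with $f(0) \in T$,
and let $U$ be the component of $f^{-1}(T)$ containing $0$.
Then $(U, p \circ f)$ is a partial disc in $S$.
\end{lemma}

\begin{proof}
Let $F \subset S^\circ$ be compact.
The set $f^{-1}(\Phi(F \times \ol\D))$ is closed in $\D$.
It is contained in $f^{-1}(T)$ because $f$ avoids $\Sigma$.
Since $U$ is closed in $f^{-1}(T)$, the intersection of this set with $U$ is closed in $\D$ as well.
\end{proof}

Now let $P$ and $Y$ be as in Theorem~\ref{ThmA}.

\begin{proposition}\label{prop:tube}
For every $R > 0$ there is a tube in $\C^2$ with the following properties.
\begin{enumerate}
\item The surface $S$ is a deformation retract of $Y$, and $\Phi(y,0) = y$ for $y \in S$.
\item We have $Y \cap \ol B_R \subset T$ and $Y \cap \Sigma = \emptyset$.
\item For every holomorphic $f \colon \D \to \C^2$, the components of $f^{-1}(T)$ are simply connected.
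\end{enumerate}
\end{proposition}

\begin{proof}
The function $|z|^2 + |w|^2$ on $Y$ is proper and semialgebraic, so it has finitely many critical values.
Choose $R_1 > R$ with $R_1^2$ larger than all of them.
Then $S \coloneqq Y \cap \ol B_{R_1}$ is a bordered surface and a deformation retract of $Y$.

By the Nullstellensatz there are polynomials with $a_1 P_z + a_2 P_w + a_3 P = 1$.
The vector field
\[
\xi \coloneqq (1 - a_3 P)^{-1} (a_1 \partial_z + a_2 \partial_w)
\]
is holomorphic near $Y$ and satisfies $\xi P = 1$.
Put $Y' \coloneqq Y \cap B_{R_1 + 2}$.
For small $\varepsilon_0$, the flow of $\xi$ defines a holomorphic map
$\Psi \colon Y' \times \D_{\varepsilon_0} \to \C^2$ with $P(\Psi(y,u)) = u$.
It is injective, since $P$ recovers $u$ and flowing backwards recovers $y$.
Hence $\Psi$ is biholomorphic onto an open neighborhood $N$ of $Y'$.

Choose $0 < \varepsilon < \varepsilon_0$ so small that
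\[
\Psi(S \times \ol\D_\varepsilon) \subset B_{R_1+1}
\quad \text{and} \quad
\{|P| \le \varepsilon\} \cap \ol B_{R_1+1} \subset N,
\]
and put $\Phi(y,u) \coloneqq \Psi(y, \varepsilon u)$. This tube satisfies (1) and (2).

For (3), let $G \subset \D$ be a closed Jordan domain with $f(\partial G) \subset T$.
By the maximum principle, $f(G) \subset \{|P| < \varepsilon\} \cap B_{R_1+1} \subset N$.
The first component of $\Psi^{-1} \circ f$ is thus a holomorphic map from a neighborhood of $G$ to $Y' \subset \C^2$.
Its norm is less than $R_1$ on $\partial G$, hence on $G$.
It follows that $f(G) \subset T$.
\end{proof}

\section{The choice of an area form}\label{sec:primitive}

Let $S$ be a bordered surface of genus at least $2$, and let $H$ be the universal cover of $\wh S$.
We use the same symbols for functions, forms and metrics on $\wh S$ and for their pullbacks to $H$.
We need an area form that vanishes near the caps, together with a primitive on $H$ that vanishes there too.

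\begin{proposition}\label{prop:primitive}
Let $E' \subset S^\circ$ be compact.
There are a smooth function $\varphi \ge 0$ on $\wh S$, a smooth $1$-form $\eta$ on $H$ and a constant $C > 0$
such that $\supp \varphi \subset S^\circ$, $\varphi > 0$ on $E'$, and
\[
d\eta = \varphi \, dA, \qquad |\eta| \le C \sqrt{\varphi}.
\]
\end{proposition}

\begin{proof}
Choose disjoint closed discs $V_1, \dots, V_b \subset \wh S \setminus E'$ around the caps.
On each $V_j$ take positively oriented polar coordinates $(s,\theta)$, $0 \le s \le 5$, in which the cap is $\{s \le 1\}$.
Put $\kappa(s) = e^{-1/(s-2)}$ for $s > 2$ and $\kappa(s) = 0$ for $s \le 2$.
The form $\alpha \coloneqq \kappa(s)\, d\theta$ is smooth on $V_j$, and $d\alpha = \kappa'(s)\, ds \wedge d\theta$.

Choose a smooth function $\varphi$ with $\varphi\, dA = d\alpha$ on each $V_j$ and $\varphi > 0$ elsewhere.
Its zero set is the union of the discs $\{s \le 2\}$.
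For $2 < s \le 5$ we have $\kappa' = \kappa/(s-2)^2 \ge \kappa^2/9$. Hence
\begin{equation}\label{eq:alpha}
|\alpha| \le C_1 \sqrt\varphi \quad \text{on each } V_j
\end{equation}
for some constant $C_1$.

Let $\omega$ be the area form of a hyperbolic metric on $\wh S$.
Since $H^2(\wh S;\R)$ is one-dimensional, $\varphi\, dA = a\omega + d\beta$ for a number $a$ and a $1$-form $\beta$ on $\wh S$.
Identify $H$ with the upper half-plane, so that $\omega = d(dx/y)$.
Then $\eta_0 \coloneqq a\, dx/y + \beta$ is a primitive of $\varphi\, dA$.
It is bounded in the hyperbolic metric, hence also in our fixed metric.

On each lift $\wt V \subset H$ of a disc $V_j$, write $\eta_0 - \alpha = dh_{\wt V}$,
where $h_{\wt V}$ vanishes at the center.
The functions $h_{\wt V}$ and their differentials are bounded independently of $\wt V$.
Let $\psi(s)$ be a smooth function equal to $1$ for $s \le 3$ and to $0$ for $s \ge 4$, and put
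\[
\eta \coloneqq \eta_0 - \sum_{\wt V} d(\psi h_{\wt V}).
\]
This is again a bounded primitive of $\varphi\, dA$.
Over the discs $\{s < 3\}$ it equals $\alpha$, and \eqref{eq:alpha} applies.
Outside these discs, $\varphi$ has a positive lower bound.
\end{proof}

\section{A Schwarz lemma for partial discs}\label{sec:schwarz}

\begin{proposition}\label{prop:schwarz}
Let $S$ be a bordered surface and let $E \subset S^\circ$ be compact.
\begin{enumerate}
\item If $S$ has genus at least $2$, there is $r_0 > 0$ such that $\D_{r_0} \subseteq U$
for every partial disc $(U,g)$ in $S$ with $g(0) \in E$.
\item If $\chi(S) < 0$, the same holds for all such partial discs with $U$ simply connected.
\end{enumerate}
\end{proposition}

We start with two lemmas. In both, $S$ has genus at least $2$ and $(U,g)$ is a partial disc in $S$.

\begin{lemma}\label{lem:lift}
The map $g \colon U \to \wh S$ lifts to a map $\wt g \colon U \to H$.
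\end{lemma}

\begin{proof}
The group $\pi_1(U)$ is normally generated by smooth Jordan curves.
Let $\Gamma \subset U$ be such a curve, bounding the closed disc $G \subset \D$.
We have to show that $g|_\Gamma$ is null-homotopic in $\wh S$.

Let $\nu \ge 0$ be a smooth function on $S$ that vanishes exactly on $\partial S$.
Choose a regular value $\delta > 0$ of $\nu \circ g$ that is smaller than the minimum of $\nu \circ g$ on $\Gamma$.
Take it so small that $\{\nu = \delta\}$ lies in a union of disjoint discs around the caps.
By the definition of a partial disc, $G \cap g^{-1}(\{\nu \ge \delta\})$ is a compact subset of $U$.
Its component containing $\Gamma$ is a disc with finitely many holes, and $\nu \circ g = \delta$ on the boundary of each hole.
Each such boundary is therefore mapped into a disc in $\wh S$.
So $g$ extends from this component to a continuous map $G \to \wh S$.
\end{proof}

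Let $\varphi$, $\eta$ and $C$ be as in Proposition~\ref{prop:primitive}.
Put $\lambda \coloneqq \sqrt{\varphi \circ g}\; |g'|$ on $U$ and $\lambda \coloneqq 0$ on $\D \setminus U$.
Since $g^{-1}(\supp \varphi)$ is closed in $\D$, the function $\lambda$ is continuous.
For $0 < r < 1$ define
\[
A(r) \coloneqq \int_{\D_r} \lambda^2 \, dx\, dy
\quad \text{and} \quad
\ell(r) \coloneqq \int_{\partial \D_r} \lambda \, |dt|.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:length-area}
\ell(r)^2 \le 2\pi r A'(r).
\end{equation}

\begin{lemma}\label{lem:area}
We have $A(r) \le 2\pi C^2 / \log(1/r)$ for $0 < r < 1$.
\end{lemma}

\begin{proof}
The form $\wt g^{\,*} \eta$ vanishes outside $g^{-1}(\supp\varphi)$, so it extends by zero to a smooth form on $\D$.
Its norm is at most $C\lambda$.
As $g$ is holomorphic, its differential is $\lambda^2\, dx \wedge dy$.
Stokes' theorem gives $A \le C\ell$.

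We may assume $A(r) > 0$. For $r \le \tau < 1$, inequality \eqref{eq:length-area} then gives
\[
\frac{A'(\tau)}{A(\tau)^2} \ge \frac{1}{2\pi C^2 \tau}.
\]
Integrating from $r$ to $1$, we obtain $1/A(r) \ge \log(1/r)/(2\pi C^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schwarz}]
We first prove (1). Choose a connected open set $O$ with $E \subset O$ and $\ol O \subset S^\circ$.
Write $\Delta(y,\sigma)$ for the closed metric ball of radius $\sigma$ about $y$.
Choose $\sigma > 0$, with $2\sigma$ below the injectivity radius of $\wh S$,
such that $\Delta(y,2\sigma) \subset S^\circ$ for all $y \in \ol O$.
Apply Proposition~\ref{prop:primitive} to the union $E'$ of these balls, and let $m > 0$ be the minimum of $\varphi$ on $E'$.
Choose $a > 0$ smaller than the integral of $\varphi\, dA$ over $O$
and over each annulus $\Delta(y,2\sigma) \setminus \Delta(y,\sigma)$ with $y \in \ol O$.
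Finally, choose $r_1 \in (0,1)$ with
\[
\frac{2\pi C^2}{\log(1/r_1)} < \min\Bigl\{ a, \frac{m\sigma^2}{2\pi} \Bigr\},
\]
and put $r_0 \coloneqq r_1/e$. None of these choices depends on a partial disc.

Let $(U,g)$ be a partial disc with $g(0) \in E$.
By \eqref{eq:length-area} and Lemma~\ref{lem:area},
\[
\int_{r_0}^{r_1} \ell(r)^2 \, \frac{dr}{r} \le 2\pi A(r_1) < m\sigma^2.
\]
So we can fix $r \in (r_0,r_1)$ with $\ell(r) < \sigma\sqrt m$. We also have $A(r) < a$.

We use the following observation twice.
Let $\Omega \subseteq S^\circ$ be a connected open set with $\int_\Omega \varphi\, dA \ge a$. Then
\begin{equation}\label{eq:proper}
g(U \cap \partial \D_r) \cap \Omega = \emptyset
\quad \Longrightarrow \quad
g(U \cap \D_r) \cap \Omega = \emptyset.
\end{equation}
Indeed, for compact $F \subset \Omega$, the set $g^{-1}(F) \cap \ol\D_r$ is compact and misses $\partial \D_r$.
So $g \colon g^{-1}(\Omega) \cap \D_r \to \Omega$ is a proper holomorphic map.
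If its source were non-empty, it would be surjective, and we would have $A(r) \ge a$.

Since $g(0) \in O$, it follows from \eqref{eq:proper} that there is $t_0 \in U \cap \partial \D_r$ with $y \coloneqq g(t_0) \in O$.
Travel once around $\partial \D_r$, starting at $t_0$.
As long as we stay in the closed set $g^{-1}(\Delta(y,\sigma))$, the image path has length at most $\ell(r)/\sqrt m < \sigma$.
It therefore never reaches the boundary of $\Delta(y,\sigma)$.
Hence $\partial \D_r \subset U$ and $g(\partial \D_r) \subset \Delta(y,\sigma)$.

Now apply \eqref{eq:proper} to $\Omega = S^\circ \setminus \Delta(y,\sigma)$. We get
\[
U \cap \D_r = g^{-1}(\Delta(y,\sigma)) \cap \D_r.
\]
This set is non-empty, open and closed in $\D_r$. Thus $\D_{r_0} \subset \D_r \subseteq U$.

For (2), let $\pi \colon S' \to S$ be a cover as in Lemma~\ref{lem:cover}.
Since $U$ is simply connected, $g$ lifts to $g_1 \colon U \to S'^{\circ}$.
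For compact $F \subset S'^{\circ}$, the set $g_1^{-1}(F)$ is closed in $g^{-1}(\pi(F))$, hence in $\D$.
So $(U,g_1)$ is a partial disc, and we apply (1) to $S'$ and $\pi^{-1}(E)$.
\end{proof}

\section{Hyperbolicity}\label{sec:hyperbolic}

We now apply the Schwarz lemma to tubes and prove Theorem~\ref{ThmA}.

\begin{proposition}\label{prop:wall}
Consider a tube in a complex surface $X$.
Assume either that $S$ has genus at least $2$, or that $X = \C^2$ and the tube is one from Proposition~\ref{prop:tube}.
Then every open set $W \subseteq X \setminus \Sigma$ is hyperbolic at all points of $W \cap T$.
\end{proposition}

\begin{proof}
Let $E \subset S^\circ$ be compact and let $f \colon \D \to W$ be holomorphic with $f(0) \in p^{-1}(E)$.
By Lemma~\ref{lem:partial} and Proposition~\ref{prop:schwarz}, we have $f(\D_{r_0}) \subset T$, where $r_0$ does not depend on $f$.
In the second case we use that $\chi(S) = \chi(Y) < 0$, together with Proposition~\ref{prop:tube}(3).
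Hence $k_W \ge r_0 k_T$ on $W \cap p^{-1}(E)$.
The manifold $T \cong S^\circ \times \D$ is covered by the bidisc, so it is hyperbolic at every point.
\end{proof}

\begin{lemma}\label{lem:shape}
For large $c$, the set $K_c$ is compact and rationally convex.
It is the closure of a strongly pseudoconvex domain with smooth, connected boundary, and its complement is connected.
\end{lemma}

\begin{proof}
The map $F \coloneqq (z,w,1/P)$ embeds $\C^2 \setminus Y$ as a closed, connected, complex submanifold of $\C^3$.
So $\rho \coloneqq |F|^2$ is a strictly plurisubharmonic exhaustion function, and $K_c = \{\rho \le c\}$ is compact.
Being semialgebraic, $\rho$ has finitely many critical values. Let $c$ exceed all of them.
Then $K_c$ has smooth, strongly pseudoconvex boundary.
It is a deformation retract of $\C^2 \setminus Y$ and is therefore connected.
Moreover, $\{\rho \ge c\} \cong \partial K_c \times [c,\infty)$.
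A connected Stein surface has only one end, so $\partial K_c$ is connected.
The connected set $\{\rho > c\}$ is dense in $\C^2 \setminus K_c$, so the latter is connected too.

Let $x \notin K_c$. If $x \in Y$, then $P$ vanishes at $x$ and has no zero on $K_c$.
Otherwise $|F(x)|^2 > c$, and we consider the polynomial
\[
P \cdot \bigl( \langle F, F(x) \rangle - |F(x)|^2 \bigr),
\]
where the Hermitian product is linear in the first argument.
It vanishes at $x$. It has no zero on $K_c$, because there
$|\langle F, F(x) \rangle| \le \sqrt c\, |F(x)| < |F(x)|^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be as in Theorem~\ref{ThmA} and let $R > 0$.
For large $c$, the set $K_c$ has the properties in Lemma~\ref{lem:shape},
and $\C^2 \setminus K_c$ is hyperbolic at every point of $\ol B_R \setminus K_c$ and is not Oka.
\end{theorem}

\begin{proof}
Take the tube from Proposition~\ref{prop:tube}.
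The set $\Sigma \cup (\ol B_R \setminus T)$ is compact and disjoint from $Y$.
So it lies in $K_c$ for large $c$.
Then $W \coloneqq \C^2 \setminus K_c$ avoids $\Sigma$, and $W \cap \ol B_R \subset T$.
By Proposition~\ref{prop:wall}, $W$ is hyperbolic at all points of $W \cap T$.
This open set is non-empty, as it contains $S^\circ$.
Lemma~\ref{lem:not-oka} gives the remaining assertions here and in Theorem~\ref{ThmA}.
\end{proof}

\begin{corollary}\label{cor:surface}
Every non-empty open subset $O$ of a complex surface $X$ contains a compact set $K$,
the closure of a strongly pseudoconvex domain with connected boundary, such that $W = X \setminus K$ is not Oka.
Some continuous map $\C^* \to W$ is not homotopic to a holomorphic map.
\end{corollary}

\begin{proof}
Take $P = w^2 - z^5 + 1$, so that the surface $S$ of Proposition~\ref{prop:tube} has genus $2$.
Let $K = K_c$ with $c$ so large that Lemma~\ref{lem:shape} applies and $\Sigma \subset K$.
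Choose a ball in $\C^2$ containing $K$ and $\Phi(S \times \ol\D)$, and identify it with a coordinate ball in $O$.
By Proposition~\ref{prop:wall}, $W$ is hyperbolic at all points of the non-empty set $W \cap T$.
So it is not Oka.

Define $q \colon W \to S/\partial S$ to be $p$ on $W \cap T$ and the base point elsewhere.
This map is continuous, since $W$ avoids $\Sigma$.
Let $\Gamma \subset S^\circ \subset W$ be a non-separating simple closed curve.
Its class in $H_1(S/\partial S;\Z)$ is non-zero.
Let $f_0 \colon \C^* \to W$ be the retraction onto the unit circle followed by a parametrization of $\Gamma$.
Then $q \circ f_0$ is not null-homotopic.

If $f \colon \C^* \to W$ is holomorphic, then $f \circ \exp$ is an entire curve.
So $f$ is constant or avoids $T$, and in both cases $q \circ f$ is constant.
Hence $f$ is not homotopic to $f_0$.
\end{proof}

\section{A totally real torus}\label{sec:torus}

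\subsection{The construction}
In this section we put $u \coloneqq wz(z-1) - 1$.
The functions $(z,u)$ identify $\{z \ne 0,1\} \subset \C^2$ with $(\C \setminus \{0,1\}) \times \C$.
For $s \in \R/\Z$, let
\[
\gamma(s) \coloneqq \tfrac12 + \sin 2\pi s + i \sin 4\pi s
\quad \text{and} \quad
\mu(s) \coloneqq \tfrac14 (2 - \cos 2\pi s).
\]
The curve $\gamma$ is an immersed figure eight in $\C \setminus \{0,1\}$.
Its only double point is $\gamma(0) = \gamma(1/2) = 1/2$.
One lobe encloses $1$ and the other encloses $0$.
The function $\mu$ has minimum $\mu(0) = 1/4$ and maximum $\mu(1/2) = 3/4$. Define
\[
L \coloneqq \{ (z,w) : z = \gamma(s) \text{ and } |u| = \mu(s) \text{ for some } s \}.
\]
Since $\mu(0) \ne \mu(1/2)$, this is an embedded, real analytic torus.
In the coordinates $(z,u)$ its tangent plane is spanned by $(\gamma'(s), \mu'(s) e^{i\theta})$ and $(0, i\mu(s) e^{i\theta})$.
These vectors are independent over $\C$, so $L$ is totally real.

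Let $x_0 \coloneqq (1/2,-4)$. This is the point with $z = 1/2$ and $u = 0$, so it does not lie on $L$.

\begin{note}
Over the double point, one circle of $L$ lies inside the other.
A path inside the smaller circle may therefore follow either strand of $\gamma$ and remain enclosed by $L$.
This produces a binary tree of paths.
We show that $\C$ has no room for their lifts by a length--area estimate,
as in Gross's star theorem \cite{Gross} and in the flow criterion for transience \cite{Lyons}.
\end{note}

\subsection{Entire curves}

\begin{theorem}\label{thm:torus}
For every neighborhood $N$ of $L$ there is an open neighborhood $O$ of $x_0$
such that every entire curve in $\C^2$ that avoids $N$ and meets $O$ is constant.
\end{theorem}

Theorem~\ref{ThmB} follows by taking $N = K$ and applying Lemma~\ref{lem:not-oka}(2) to $O \setminus K$.

\begin{proof}
Choose $\delta > 0$ so small that for all $s$ and all $|\zeta| \le \delta$ we have $\gamma(s) + \zeta \ne 0,1$ and
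\begin{equation}\label{eq:thick}
\{ z = \gamma(s) + \zeta,\ |u| = \mu(s) \} \subset N.
\end{equation}
Put $O \coloneqq \{ |z - 1/2| < \delta,\ |u| < 1/4 \}$.
Let $f$ be an entire curve that avoids $N$ and meets $O$.
Consider the entire functions $g \coloneqq z \circ f$ and $h \coloneqq u \circ f$.

If $g$ is constant, then $|h|$ never equals $1/4$, by \eqref{eq:thick} with $s = 0$.
So $h$ is bounded, hence constant, and $f$ is constant.
We now assume that $g$ is not constant and derive a contradiction.

There are an open disc $Z \subset \D_\delta$ and a holomorphic map $t_0 \colon Z \to \C$ with
\[
g(t_0(\zeta)) = \tfrac12 + \zeta \quad \text{and} \quad |h(t_0(\zeta))| < \tfrac14.
\]
Let $U$ be the component of $\{|h| < 1\}$ containing $t_0(Z)$.
It is simply connected by the maximum principle.
On $U$ we have $(w \circ f)\, g\, (g-1) = 1 + h \ne 0$.
So $g|_U$ lifts to a map $\wt g$ into the universal cover of $\C \setminus \{0,1\}$.

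\smallskip
\emph{Step 1: Lifting paths.}
Put $I_1 \coloneqq [0,1]$ and $I_2 \coloneqq [1/2,1]$, and let $\gamma_j \coloneqq \gamma|_{I_j}$.
The two lobes of $\gamma$ form a basis of the free group $\pi_1(\C \setminus \{0,1\}, 1/2)$.
Hence so do the loops $\gamma_1$ and $\gamma_2$.
The same holds after translating by any $\zeta \in Z$.

For $\omega = (j_1, j_2, \dots) \in \{1,2\}^{\mathbf N}$,
let $\gamma_\omega$ be the infinite path that runs through $\gamma_{j_1}, \gamma_{j_2}, \dots$ in turn.
For $\zeta \in Z$, lift the path $\gamma_\omega + \zeta$ under $g$, starting at $t_0(\zeta)$,
for as long as this is possible through points where $g' \ne 0$.
Call the resulting path $\Gamma(\omega,\zeta)$.

We claim that $|h| < \mu(s)$ along $\Gamma(\omega,\zeta)$, where $s \in I_j$ is the parameter on the current loop.
By \eqref{eq:thick}, equality never occurs.
So if the inequality holds at the start of a loop, it holds throughout that loop.
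At the end of a loop it reads $|h| < 1/4$, which is also true at $t_0(\zeta)$.
Since $\mu \ge 1/4$, it then holds at the start of the next loop. This proves the claim.
In particular, $\Gamma(\omega,\zeta)$ stays in $U \cap \{|h| \le 3/4\}$, which is closed in $\C$.

\smallskip
\emph{Step 2: Almost all lifts are unbounded.}
The function $g$ has countably many critical values, and $\gamma$ has area zero.
So for almost every $\zeta \in Z$, the curve $\gamma + \zeta$ contains no critical value.
Fix such a $\zeta$ and any $\omega$, and suppose that $\Gamma(\omega,\zeta)$ is bounded.
Its closure $Q$ is then a compact subset of $U$ on which $g' \ne 0$.
The lifting therefore never stops.

The initial segments of $\omega$ represent distinct elements of the fundamental group.
Hence $\wt g(Q)$ contains infinitely many points of the fiber over $1/2 + \zeta$.
This is impossible, since $\wt g(Q)$ is compact and the fiber is closed and discrete.

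Now put
\[
\varrho(t) \coloneqq \frac{1}{(2+|t|)\log(2+|t|)}
\quad \text{and} \quad
\Lambda(\omega,\zeta) \coloneqq \int_{\Gamma(\omega,\zeta)} \varrho \, |dt|.
\]
The function $\varrho$ lies in $L^2(\C)$, but its integral along any unbounded path is infinite.
We conclude that, for almost every $\zeta$, we have $\Lambda(\omega,\zeta) = \infty$ for all $\omega$.

\smallskip
\emph{Step 3: The average length is finite.}
Fix $k \ge 0$, $j \in \{1,2\}$ and $s \in I_j$.
For a word $v \in \{1,2\}^k$, let $t_v(\zeta)$ be the point reached by the lift
after running through the $k$ loops given by $v$ and then through $\gamma_j$ up to the parameter $s$.
This point is defined for $\zeta$ in an open subset $Z_v \subseteq Z$ and depends holomorphically on $\zeta$.
It satisfies $g(t_v(\zeta)) = \gamma(s) + \zeta$.
Consequently, the speed of the lift at this point is $|\gamma'(s)|\, |t_v'(\zeta)|$.

The maps $t_v$ are injective and have pairwise disjoint images.
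Indeed, the value of $g$ at $t_v(\zeta)$ determines $\zeta$.
The value of $\wt g$ then determines the homotopy class of the path, and hence the word $v$.
By the Cauchy--Schwarz inequality and a change of variables,
\[
\sum_{v \in \{1,2\}^k} \int_{Z_v} \varrho(t_v(\zeta))\, |t_v'(\zeta)| \, d\zeta
\le \bigl( 2^k \area Z \bigr)^{1/2} \, \|\varrho\|_{L^2},
\]
where $d\zeta$ denotes Lebesgue measure.

Let $d\omega$ be the product of the uniform probability measures on $\{1,2\}$.
A sequence begins with $(v,j)$ with probability $2^{-k-1}$.
Multiply the last inequality by $2^{-k-1} |\gamma'(s)|$, integrate over $s \in I_j$, and sum over $j$ and $k$.
By Tonelli's theorem,
\[
\iint \Lambda(\omega,\zeta) \, d\omega \, d\zeta
\le \operatorname{length}(\gamma)\, (\area Z)^{1/2}\, \|\varrho\|_{L^2} \sum_{k \ge 0} 2^{-k/2} < \infty.
\]
This contradicts Step 2.
\end{proof}

\begin{note}
The proof applies unchanged to the constant function $\mu = 1/4$. Then $L$ is only an immersed torus.
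It is rationally convex, being the preimage of a product of two compact planar sets under the polynomial map $(z,u)$.
\end{note}

\section{Higher dimensions}\label{sec:higher}

In $\C^n$ with $n \ge 3$, the cross-sections of a tube around a curve are balls of dimension at least $2$.
A polynomial that vanishes in such a ball also vanishes somewhere on its boundary.
So a rationally convex set that contains the wall contains the whole tube, and our construction does not apply.

If the boundary is allowed to be non-compact, standard facts about hyperbolic hypersurfaces
answer the Question in every dimension.

\begin{proposition}\label{prop:unbounded}
For every $n \ge 2$ there is a domain in $\C^n$ with connected, strongly pseudoconcave boundary
that is hyperbolic at all of its points.
\end{proposition}

\begin{proof}
A general hypersurface $Y = \{Q = 0\} \subset \Proj^n$ of large degree $d$ is smooth and contains
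no non-constant entire curve \cite{Brotbek}.
Put $\|Q\| \coloneqq |Q(x)|/|x|^d$ and $\Omega_\varepsilon \coloneqq \{\|Q\| < \varepsilon\}$.
Suppose that, for every $\varepsilon$, the holomorphic maps $\D \to \Omega_\varepsilon$
had unbounded Fubini--Study derivatives at $0$.
Brody's reparametrization lemma \cite{Brody} would then give a non-constant entire curve in $Y$.
So $\Omega_\varepsilon$ is hyperbolic at all points for small $\varepsilon$.

For small $\varepsilon$, the set $\Omega_\varepsilon$ is connected and $\partial \Omega_\varepsilon$ is a circle bundle over $Y$.
This boundary is connected, and it is strongly pseudoconcave because $-\log \|Q\|$ is strictly plurisubharmonic off $Y$.
Small positive numbers are also regular values of $\|Q\|$ on the hyperplane at infinity.
That hyperplane therefore meets $\partial \Omega_\varepsilon$ in a submanifold of real codimension $2$.
Removing it disconnects neither $\Omega_\varepsilon$ nor its boundary,
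so $\Omega_\varepsilon \cap \C^n$ has the required properties.
\end{proof}

\end{document}
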